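# Oppositely charged phases with Riesz interaction: existence, neutrality and overcharging

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonacini, Knüpfer and Röger proved that a positively charged domain in $\mathbb R^3$ has a unique optimal negative phase, which neutralizes and screens it. They suggested extending this to the Riesz kernels $|x|^{-\alpha}$. We treat all $0<\alpha<d$ and arbitrary positive phases of finite measure in $\mathbb R^d$. An optimal negative phase exists for every positive phase if and only if $d-\alpha$ is an even integer. It never exists if $\alpha>d-2$. For every remaining exponent, existence and nonexistence both occur on open sets of shapes. We also show that the ratio of negative to positive charge in the relaxed problem lies between $1$ and $2^{\alpha/2}$. The upper constant is the best one independent of the dimension and the charge densities.

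## 1. Problem and results

Let $d\ge1$, $0<\alpha<d$ and
$$s=\frac{d-\alpha}{2}.$$
Let $k(x)=c|x|^{-\alpha}$, normalized by $\hat k(\xi)=|\xi|^{-2s}$. The Coulomb case is $s=1$. For real $g,h\in X:=L^1\cap L^\infty(\mathbb R^d)$ put
$$D(g,h)=\int g\,(k*h),\qquad D(h)=D(h,h)=(2\pi)^{-d}\int|\xi|^{-2s}|\hat h|^2\,d\xi .$$

The positive phase is a measurable set $\Omega$ with $0<m:=|\Omega|<\infty$. The negative phase has a fixed density $\kappa>0$. Sets are identified up to null sets. We study
$$\text{minimize } D(\chi_\Omega-\kappa\chi_E)\quad\text{over } E\subset\Omega^c,\ |E|<\infty. \tag{P}$$
Problem $(\mathrm P_\lambda)$ has the additional constraint $\kappa|E|=\lambda$. The relaxed problem is
$$\text{minimize } D(\chi_\Omega-v)\quad\text{over }\mathcal A=\{v\in L^1:0\le v\le\kappa\chi_{\Omega^c}\}. \tag{R}$$

### Previous results

Bonacini, Knüpfer and Röger [2, Theorems 2.1–2.3] treat $d=3$, $\alpha=\kappa=1$ and bounded open $\Omega$. They show that (P) has a unique minimizer, of volume $m$, and that $(\mathrm P_\lambda)$ is solvable exactly when $\lambda\le m$. For Lipschitz $\Omega$ they show that the net potential vanishes outside the two phases. Their Remark 2.6 proposes the extension to Riesz kernels.

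Luo and Wei [9, Theorem 1.1] recently solved the Riesz problem for $d\ge2$ when $\Omega$ is replaced by a single point charge. The minimizer is a ball up to an explicit critical volume, and there is none beyond it. The critical volume exceeds the nuclear charge if $s>1$, is smaller if $s<1$, and is zero if $s\le\frac12$. Their proof uses radial symmetry.

For $s\le1$, (R) is an instance of partial balayage: see Gustafsson and Sakai [5] for $s=1$, and Ouyang, Spector and Stockdale [10] for $s<1$. For $s>1$ the maximum principle fails. In that range Zorii [12] studied projections without a density constraint and showed that they can increase mass. Her estimates use the constant $2^\alpha$ of Ugaheri's weak maximum principle.

### New results

**Theorem 1 (existence).** A minimizer of (P), if it exists, is unique.

1. If $s$ is an integer, (P) has a minimizer for every $\Omega$.
2. If $s<1$, (P) has a minimizer for no $\Omega$.
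3. Let $s>1$ be a non-integer. Give the subsets of positive measure of a fixed ball the metric $|\Omega\triangle\Omega'|$. Then the class of $\Omega$ for which (P) has a minimizer and the class for which it has none both have nonempty interior. In particular, both contain smooth bounded open sets.

**Theorem 2 (charge and screening).** Problem (R) has a unique minimizer $u$, and (P) has the same infimum. Put $Q=\int u$ and $\varphi=k*(\chi_\Omega-u)$. Then
$$m\le Q\le 2^{\alpha/2}m .$$
For each $\alpha>0$, no smaller upper constant is valid for all $d$ and $\kappa$. Moreover:

1. If $s\le1$, then $Q=m$, $\varphi\ge0$, and $\varphi=0$ a.e. on $\{u<\kappa\}\setminus\Omega$. If $\Omega$ is bounded, $\varphi$ has compact support.
2. If $s<1$, then $u>0$ a.e. in $\Omega^c$. For bounded $\Omega$, $u(x)\sim\gamma\|\varphi\|_1|x|^{-d-2s}$ at infinity, with $\gamma$ as in (3).
3. If $s>1$ and $\Omega$ is a ball, then (P) is solved by an annulus, $Q>m$, and $\varphi<0$ beyond the annulus.

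Thus the Coulomb kernel is the only Riesz kernel for which the main theorem of [2] holds as stated, even when $\Omega$ is a ball.

**Theorem 3 (prescribed charge).**

1. $(\mathrm P_\lambda)$ has no minimizer if $\lambda>Q$. For integer $s$ it has a unique one whenever $0<\lambda\le Q$.
2. Let $s\le\frac12$. Suppose that $\Omega^c$ is, up to a null set, an open set whose components all have infinite measure. Then $(\mathrm P_\lambda)$ has no minimizer for any $\lambda>0$. This conclusion fails for every $s>\frac12$.

The main contributions are Theorem 1(3), which completes the classification and has no counterpart for a point charge, and the sharp bound $2^{\alpha/2}$. Theorem 3(2) needs no symmetry, and its proof extends a second result of [9] (Corollary 11). Theorem 2(1) is in substance part of partial balayage theory, and its short proof is included for completeness. The relaxation strategy and the level-set argument for integer $s$ come from [2]. We do not determine the best charge bound for fixed $d$ and $\kappa$ when $s>1$.

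## 2. Preliminaries

For $h\in X$, the potential $k*h$ is continuous and vanishes at infinity. Splitting the Fourier integral gives
$$D(h)\le C\varepsilon^\alpha\|h\|_1^2+\varepsilon^{-2s}\|h\|_2^2\qquad(\varepsilon>0).\tag{1}$$

Let $S_j$, $j\ge0$, be the usual smooth Fourier cutoffs to $|\xi|\lesssim2^j$. Put $\Delta_0=S_0$ and $\Delta_j=S_j-S_{j-1}$ for $j\geq 1$. If $w=k*h$, then $S_0w$ is smooth and $w-S_0w\in H^{2s}$, so $w\in H^{2s}_{\rm loc}$. Scaling and Cauchy–Schwarz give, respectively,
$$\|\nabla^l\Delta_jw\|_\infty\le C_l2^{j(l-2s)}\|h\|_\infty\quad(j\ge1),\qquad \|\nabla^lS_jw\|_\infty\le C_{j,l}D(h)^{1/2}.\tag{2}$$

We use two convergence facts. The first follows from dominated convergence at low frequencies and Plancherel at high frequencies. The second follows from (2) and Cauchy–Schwarz.

* **(F1)** If $h_n$ is bounded in $X$ and $\hat h_n\to0$ pointwise, then $D(h_n)\to0$.
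* **(F2)** If $h_n\in X$ is bounded in $L^\infty$ and $D(h_n)\to0$, then $h_n\to0$ weakly\* and $k*h_n\to0$ uniformly. If $s>\frac12$, the potentials are $C^1$ and their gradients also tend to zero uniformly.

Write $A=(-\Delta)^s$. For $\psi\in C_c^\infty$, the function $A\psi$ is smooth, lies in $X$, has integral zero, and satisfies $k*A\psi=\psi$. Off the support of $\psi$,
$$A\psi(x)=-\gamma\int\frac{\psi(y)\,dy}{|x-y|^{d+2s}},\qquad \gamma=\frac{4^s\,\Gamma(\frac d2+s)\,\Gamma(1+s)}{\pi^{d/2+1}}\sin\pi s.\tag{3}$$

If $w=k*h$, then $\int wA\psi=\int h\psi$. Hence, for $\eta\in C_c^\infty$,
$$A(\eta w)(x)=h(x)+\gamma\int\frac{(1-\eta(y))w(y)}{|x-y|^{d+2s}}\,dy\tag{4}$$
a.e. on any open set where $(1-\eta)w$ vanishes. The choice $\eta=0$ is allowed.

Finally, put $V=k*\chi_{B_1}$, so that $k*\chi_{B_R}=R^{2s}V(\cdot/R)$.

## 3. The relaxed problem and the charge bounds

We first improve Ugaheri's constant from $2^\alpha$ to $2^{\alpha/2}$. Throughout, $a=\alpha/2$.

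**Lemma 4.** Let $\nu$ be a finite positive measure with compact support $F$. If $U=k*\nu\le1$ on $F$, then $U\le2^{a}$ on $\mathbb R^d$.

*Proof.* For $x\notin F$, let $z\in F$ be a nearest point and $\delta=|x-z|$. Since $|z-y|\le2|x-y|$ for $y\in F$, we have $M:=\sup U\le2^\alpha$. This is the classical argument.

More precisely, for $y\in F$,
$$t:=\frac{|z-y|^2}{|x-y|^2}\le2+\frac{2(z-x)\cdot(x-y)}{|x-y|^2}.$$
By convexity, $t^{-a}\ge2^{-a}\bigl(1-\frac a2(t-2)\bigr)$. Multiplying by $k(x-y)$ gives
$$k(z-y)\ge2^{-a}\Bigl(k(x-y)+\tfrac12(z-x)\cdot\nabla k(x-y)\Bigr).$$
Integrate against $\nu$ and use $U(z)\le1$:
$$U(x)\le2^a+\tfrac12\delta|\nabla U(x)|.\tag{5}$$

We may assume $M>1$. For small $\varepsilon>0$ choose $x\notin F$ with $U(x)\ge M-\varepsilon^2$. On $B_{\delta/2}(x)$ we have $|\nabla^2U|\le CM\delta^{-2}$. A step of length $\varepsilon\delta$ along the gradient therefore gives
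$$M\ge U(x)+\varepsilon\delta|\nabla U(x)|-CM\varepsilon^2 .$$
So $\delta|\nabla U(x)|\le(1+CM)\varepsilon$. Insert this in (5) and let $\varepsilon\to0$. ∎

**Optimality conditions.** The set $\mathcal A_\lambda=\{v\in\mathcal A:\int v\le\lambda\}$ is convex, closed and bounded in $L^2$. On it the energy is strictly convex, and it is $L^2$-continuous by (1). So there is a unique minimizer $u_\lambda$. With $\varphi_\lambda=k*(\chi_\Omega-u_\lambda)$,
$$D(\chi_\Omega-v)=D(\chi_\Omega-u_\lambda)+2\int\varphi_\lambda(u_\lambda-v)+D(u_\lambda-v).\tag{6}$$
Taking first variations, we see that $u_\lambda$ maximizes $\int\varphi_\lambda v$ over $\mathcal A_\lambda$.

Let $\mu$ be the essential supremum of $\varphi_\lambda$ on $\{u_\lambda<\kappa\}\setminus\Omega$. This set has infinite measure, so $\mu\ge0$. Almost everywhere,
$$u_\lambda=\kappa\ \text{ on }\{\varphi_\lambda>\mu\}\setminus\Omega,\qquad u_\lambda=0\ \text{ on }\{\varphi_\lambda<\mu\}.\tag{7}$$
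The first statement follows from the definition of $\mu$. If the second failed, we could move mass to a place of higher potential. If $\int u_\lambda<\lambda$, then $\mu=0$, since otherwise we could add mass where the potential is positive.

Conversely, the expansion (6) shows that an element of $\mathcal A$ satisfying (7) with its own potential minimizes the energy among densities of the same mass. If $\mu=0$, it minimizes over all of $\mathcal A$.

**Upper bound and existence.** Let $K=\{\varphi_\lambda\ge0\}\cap\overline B_R$, and suppose $|K|>0$. By Frostman's theorem [6, Chapter II, §1], there is a finite positive measure $\nu$ on $K$ such that $k*\nu\le1$ on $\operatorname{supp}\nu$, and $k*\nu\ge1$ on $K$ outside a set of capacity zero, hence a.e. on $K$. By Lemma 4,
$$\int_Ku_\lambda\le\int (k*u_\lambda)\,d\nu\le\int (k*\chi_\Omega)\,d\nu=\int_\Omega k*\nu\le2^am .$$
Letting $R\to\infty$ and using (7) gives $\int u_\lambda\le2^am$.

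For $\lambda>2^am$ we therefore have $\mu=0$, and $u=u_\lambda$ solves (R). It is unique by strict convexity, satisfies (7) with $\mu=0$, and has $Q\le2^am$.

**Lower bound.** Put $f=\chi_\Omega-u$. Dominated convergence gives
$$R^{-2s}\int_{B_R}\varphi=\int f(y)V(y/R)\,dy\longrightarrow V(0)(m-Q)\qquad(R\to\infty).\tag{8}$$
By (7), $\{\varphi>0\}$ has finite measure, so $\varphi^+\in L^1$. Hence $Q\ge m$, with equality if $\varphi\ge0$.

**Sets versus densities.** Given $v\in\mathcal A$, tile $\mathbb R^d$ by cubes $q$ of side $1/n$. Choose $E_n\subset\Omega^c$ with $\kappa|E_n\cap q|=\int_qv$ for every $q$. Then $h_n=v-\kappa\chi_{E_n}$ has mean zero on each cube, so $|\hat h_n(\xi)|\le C|\xi|/n$. By (F1), $D(h_n)\to0$.

Thus sets and densities give the same infimum, with or without prescribed mass. In particular,
$$E\text{ solves (P)}\iff u=\kappa\chi_E.\tag{9}$$
This proves the uniqueness statement of Theorem 1.

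If $\lambda\le Q$, then $\int u_\lambda=\lambda$, since otherwise $\mu=0$, $u_\lambda=u$ and $Q<\lambda$. In this range, therefore, $E$ solves $(\mathrm P_\lambda)$ exactly when $u_\lambda=\kappa\chi_E$.

If $\lambda>Q$, choose $Z_n\subset\{u\le\kappa/2\}\setminus\Omega$ with $|Z_n|=n$. For large $n$, the density $u+(\lambda-Q)\chi_{Z_n}/n$ lies in $\mathcal A$ and has mass $\lambda$. By (1), its energy tends to that of $u$. By uniqueness of $u$, this infimum is not attained at mass $\lambda$.

## 4. Integer $s$, and the range $s\le1$

**Integer $s$.** Here $\varphi_\lambda\in H^{2s}_{\rm loc}$, and $A$ is a differential operator of order $2s$. The gradient of a Sobolev function vanishes a.e. on each of its level sets. Applying this $2s$ times gives $\chi_\Omega-u_\lambda=A\varphi_\lambda=0$ a.e. on $\{\varphi_\lambda=\mu\}$. With (7), this yields
$$u_\lambda=\kappa\chi_{\{\varphi_\lambda>\mu\}\setminus\Omega}.$$
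Theorems 1(1) and 3(1) follow.

**A maximum principle.** For $s<1$, let $\Pi(x)=p(1+|x|^2)^{-(d+2s)/2}$, normalized to have integral one. We use the classical identity $k*\Pi=c(1+|x|^2)^{-\alpha/2}$, which is the Euler–Lagrange equation of the Hardy–Littlewood–Sobolev optimizers [7].

The function $G=k-k*\Pi$ is positive and radially decreasing. It is integrable because $\alpha+2>d$. With $G_r=r^{-d}G(\cdot/r)$ and $w=k*h$, scaling gives
$$p\int\frac{w(x)-w(y)}{(r^2+|x-y|^2)^{(d+2s)/2}}\,dy=(G_r*h)(x).\tag{10}$$

**Lemma 5.** Let $s\le1$, $h\in X$, and suppose $w=k*h$ has a positive maximum. Then $h\le0$ cannot hold a.e. on an open set containing all maximum points.

*Proof.* Suppose it does. If $s=1$, the strong maximum principle for subharmonic functions makes the nonempty compact set of maximum points open, which is impossible. If $s<1$, evaluate (10) at a maximum point. The left side is positive and increases as $r\downarrow0$. The right side has $\limsup\le0$. ∎

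**Proof of Theorem 2(1).** By (7), $f\ge0$ on $\{\varphi<0\}$. Lemma 5 applied to $-\varphi$ gives $\varphi\ge0$. Then (8) gives $Q=m$, and (7) gives the screening statement.

For the support, fix $\rho\in C_c^\infty(B_1)$ with $0\le\rho\le1=\rho(0)$. Let $M=\max\varphi$, and choose $r$ with $Mr^{-2s}\|A\rho\|_\infty\le\kappa$. Suppose $\varphi(x_0)>0$ and $\operatorname{dist}(x_0,\Omega)\ge r$. The maximum of
$$w=\varphi+M\rho((\cdot-x_0)/r)$$
exceeds $M$, so it is attained only in $B_r(x_0)\cap\{\varphi>0\}$. There $f=-\kappa$, so $Aw\le0$. This contradicts Lemma 5. ∎

**Proof of Theorems 2(2) and 1(2).** Since $f\ne0$, we have $\varphi\not\equiv0$. Let $x$ be a Lebesgue point of $f$ with $\varphi(x)=0$. Letting $r\downarrow0$ in (10), monotone convergence gives
$$\|G\|_1f(x)=-p\int\frac{\varphi(y)\,dy}{|x-y|^{d+2s}}<0 .$$
So $u>0$ a.e. on $\{\varphi=0\}$, and hence, by (7), a.e. on $\Omega^c$. Since $|\Omega^c|=\infty$, (9) excludes a minimizing set.

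For bounded $\Omega$, (4) with $\eta=0$ gives $u(x)=\gamma\int\varphi(y)|x-y|^{-d-2s}dy$ outside a large ball. The asymptotics follow. ∎

## 5. The ball for $s>1$

Regard $V$ as a function of $r=|x|$. Fourier inversion gives
$$V(r)=r^{1-d/2}\int_0^\infty t^{-2s}J_{d/2}(t)J_{d/2-1}(rt)\,dt.$$
By the Weber–Schafheitlin formula [8, (10.22.56)],
$$V(r)=\frac{\Gamma(a)}{4^s}\begin{cases}\dfrac{{}_2F_1(a,-s;\frac d2;r^2)}{\Gamma(s+1)\Gamma(\frac d2)},&r<1,\\[3mm] \dfrac{r^{-\alpha}\,{}_2F_1(a,1-s;\frac d2+1;r^{-2})}{\Gamma(s)\Gamma(\frac d2+1)},&r>1.\end{cases}$$
Since $a+s=d/2$, Euler's integral combines the two cases into
$$V(r)=\frac1{4^s\Gamma(s)\Gamma(s+1)}\int_0^1t^{a-1}(1-t)^{s-1}(1-tr^2)_+^s\,dt .\tag{11}$$

We draw two consequences. First, $e^{a\tau}(1-e^\tau)_+^{s-1}(1-e^{\tau+2y})_+^s$ is log-concave in $(\tau,y)$. Marginals of log-concave functions are log-concave (Prékopa [11]), so $W(y)=\log V(e^y)$ is concave.

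Second, writing $\mathrm B$ for the beta function, we have for $r\ge1$
$$N(r):=\frac{r^\alpha V(r)}{V(1)}=\frac1{\mathrm B(a,2s)}\int_0^1t^{a-1}(1-t)^s(1-t/r^2)^{s-1}dt .$$
This function is analytic on $(1,\infty)$. It increases strictly from $1$ to $\Lambda=\mathrm B(a,s+1)/\mathrm B(a,2s)$.

By scaling, take $\Omega=B_1$. The intermediate value theorem gives $R>1$ with
$$\kappa R^d=(1+\kappa)N(R).$$
For $E=B_R\setminus B_1$, the net potential is
$$\varphi(r)=V(r/R)\bigl[(1+\kappa)H(r)-\kappa R^{2s}\bigr],\qquad H(r)=\frac{V(r)}{V(r/R)},$$
and $\varphi(R)=0$.

Concavity of $W$ makes $H$ nonincreasing. Moreover $H'(R)<0$. Otherwise $W'(\log R)=W'(0)$, so $W$ would be affine on $[0,\log R]$. By analyticity $N$ would then be a power function on $[1,\infty)$, whereas it is bounded and strictly increasing. Therefore
$$\varphi>0\text{ on }[0,R),\qquad\varphi<0\text{ on }(R,\infty),\qquad\varphi'(R)<0.\tag{12}$$

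So (7) holds with $\mu=0$, and $u=\kappa\chi_E$. Its charge satisfies
$$Q/m=\kappa(R^d-1)=1+(1+\kappa)(N(R)-1)>1 .$$

As $\kappa\to0$ we have $R\to\infty$ and $Q/m\to\Lambda$, which is the point-charge value of [9]. As $d\to\infty$ with $\alpha$ fixed, $\Lambda\to2^a$, because $\mathrm B(a,x)\sim\Gamma(a)x^{-a}$. This completes the proof of Theorem 2. ∎

## 6. A dead-core lemma

The next lemma will show that a region of intermediate density survives perturbations. It uses an energy estimate in place of the maximum principle, in the spirit of Bernis's compact-support results for local equations of higher order.

**Lemma 6.** Let $s>1$ and $\delta,M>0$. There is $\varepsilon>0$ with the following property. If $h\in X$ and $w=k*h$ satisfy
$$\|h\|_\infty\le M,\qquad hw\le-\delta|w|\ \text{ a.e. in }B_1,\tag{13}$$
and $\|w\|_\infty\le\varepsilon$, then $w(0)=0$.

*Proof.* Constants depend only on $d,s,\delta,M$. Put
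$$T(w)=\int|w(x)|(1+|x|)^{-d-2s}dx.$$

*Step 1. There is $\tau>0$ such that (13) and $T(w)\le\tau$ imply*
$$\int_{B_{1/2}}|w|\le2^{-d-2s-1}\int_{B_1}|w|.\tag{14}$$

Choose $\zeta\in C_c^\infty(B_{2/3})$ equal to $1$ on $B_{1/2}$, and $\eta\in C_c^\infty(B_1;[0,1])$ equal to $1$ on $B_{3/4}$. Let $v=\eta w\in H^{2s}$.

By (4), $|Av-h|\le CT(w)\le\delta/2$ on $B_{2/3}$ if $\tau\le1$ is small. Using (13) and $\langle\zeta v,A(\zeta v)\rangle\ge0$, we get
$$\frac\delta2\int_{B_{1/2}}|w|\le-\int\zeta^2vAv\le\langle\zeta v,[A,\zeta]v\rangle\le C\|v\|_{H^{s-1/2}}^2.\tag{15}$$
For the last inequality, note that the Fourier kernel of $[A,\zeta]$ is a constant times $(|\xi|^{2s}-|\xi'|^{2s})\hat\zeta(\xi-\xi')$. By the mean value theorem and the rapid decay of $\hat\zeta$, its modulus is at most
$$C(1+|\xi|)^{s-1/2}(1+|\xi'|)^{s-1/2}(1+|\xi-\xi'|)^{-d-1}.$$
Young's inequality then applies.

Fix a non-integer $\beta\in(2s-1,2s)$. By (2), $\|w-S_0w\|_{C^\beta}\le C$. Since $S_0$ has a Schwartz kernel, $\|\eta S_0w\|_{C^\beta}\le CT(w)$. Hence $\|v\|_{C^\beta}\le C$, and for $0<\sigma<1$,
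$$\|\Delta_jv\|_\infty\le C\min\{2^{-j\beta},\,2^{jd}\|v\|_1\}\le C2^{j(\sigma d-(1-\sigma)\beta)}\|v\|_1^\sigma .$$
Choose $\sigma$ so small that $2s-1+\sigma d<(1-\sigma)\beta$. Then
$$\|v\|^2_{H^{s-1/2}}\le C\sum_{j\ge0}2^{j(2s-1)}\|\Delta_jv\|_1\|\Delta_jv\|_\infty\le C\|v\|_1^{1+\sigma}\le C\tau^\sigma\int_{B_1}|w| .$$
With (15), this proves (14) for small $\tau$.

*Step 2. Iteration.* The pairs $h_j=h(2^{-j}\cdot)$ and $w_j=k*h_j=2^{2sj}w(2^{-j}\cdot)$ also satisfy (13). Put
$$I_j=\int_{B_1}|w_j|=2^{j(d+2s)}\int_{B_{2^{-j}}}|w| .$$
Splitting into dyadic annuli gives
$$T(w_j)=\int\frac{|w(x)|\,dx}{(2^{-j}+|x|)^{d+2s}}\le C_0\Bigl(\varepsilon+\sum_{i=0}^jI_i\Bigr).$$

We have $I_0\le|B_1|\varepsilon$. Choose $\varepsilon$ with $C_0(1+2|B_1|)\varepsilon\le\tau$. If $I_i\le2^{-i}I_0$ for all $i\le j$, then $T(w_j)\le\tau$, and (14) gives $I_{j+1}\le I_j/2$. By induction $I_j\to0$. Since $w$ is continuous, $w(0)=0$. ∎

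## 7. Proof of Theorem 1(3)

Throughout this section, $s>1$ is not an integer. The problem is invariant under translations and dilations, so the choice of the fixed ball does not matter.

We need stability under weak convergence of the positive phase.

**Lemma 7.** Let $\theta,b\in L^1$, with $0\le\theta\le1$ and $0\le b\le\kappa$. Put $f_*=\theta-b(1-\theta)$ and $\varphi_*=k*f_*$. Assume
$$b=\kappa\text{ on }\{\varphi_*>0\},\qquad b=0\text{ on }\{\varphi_*<0\}.$$
Let the sets $\Omega_n$ lie in a fixed ball, with $\chi_{\Omega_n}\to\theta$ weakly\*. Let $u_n$ solve (R) for $\Omega_n$, and put $f_n=\chi_{\Omega_n}-u_n$. Then $D(f_n-f_*)\to0$.

*Proof.* The density $v_n=b(1-\chi_{\Omega_n})$ is admissible for $\Omega_n$. With $g_n=\chi_{\Omega_n}-v_n$, we therefore have $D(f_n)\le D(g_n)$. The assumptions on $b$ give
$$D(f_*,f_n-g_n)=\int\varphi_*(v_n-u_n)\ge0 .$$
Expanding the squares and using (F1),
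$$D(f_n-f_*)\le D(g_n-f_*)=D\bigl((1+b)(\chi_{\Omega_n}-\theta)\bigr)\to0.\qquad∎$$

Below we write $\varphi_n=k*f_n$.

### Existence near a ball

Let $R$ be as in Section 5 and let $L\ge R$. Suppose $\Omega_n\subset B_L$ and $|\Omega_n\triangle B_1|\to0$. By (12), Lemma 7 applies with $\theta=\chi_{B_1}$ and $b=\kappa\chi_{B_R}$. By (F2), $\varphi_n\to\varphi$ uniformly together with gradients, and $\int_{B_L}u_n\to Q>|B_1|$.

For $|x|>L$,
$$\varphi_n(x)\le c|\Omega_n|(|x|-L)^{-\alpha}-c\Bigl(\int_{B_L}u_n\Bigr)(|x|+L)^{-\alpha}.$$
So for large $n$, $\varphi_n<0$ outside a ball independent of $n$. By (12), the zeros of $\varphi_n$ then lie in a neighbourhood of $\partial B_R$ on which $\nabla\varphi_n\ne0$. They therefore form a null set. By (7) and (9), the set $\{\varphi_n>0\}\setminus\Omega_n$ solves (P).

Hence balls are interior points of the existence class.

### An open class without minimizers

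**Lemma 8.** There is $\psi\in C_c^\infty$ such that $\gamma\int\psi>0$ and $A\psi\ge0$ on $\{\psi<0\}$.

*Proof.* Fix $\rho\in C_c^\infty$ with $\rho\ge0$, $\{\rho>0\}=B_1$ and $\int\rho=1$. Since $s$ is not an integer, $\gamma\neq0$. If $\gamma>0$, take $\psi=\rho$.

Suppose $\gamma<0$. By (3), $A\rho(x)\ge|\gamma|(1+|x|)^{-d-2s}$ for $|x|>1$. By continuity there is $r_0\in(0,1)$ with
$$A\rho(x)\ge\tfrac12|\gamma|(1+|x|)^{-d-2s}\qquad(|x|\ge r_0).\tag{16}$$
Put $c_0=\min_{|x|\le r_0}\rho>0$.

For $0<\ell<1$, cover $B_1$ by $n\le C\ell^{-d}$ balls $B_\ell(x_j)$. Choose first $\ell$, and then $r\in(0,\ell)$, so small that
$$\frac{|\gamma|}{4n}(2\ell)^{-d-2s}\ge\|A\rho\|_\infty,\qquad\frac{c_0}{2nr^d}\ge\|\rho\|_\infty .$$
Define
$$\psi(x)=-\rho(x)+\frac1{2n}\sum_{j=1}^nr^{-d}\rho\Bigl(\frac{x-x_j}r\Bigr).$$
Then $\int\psi=-\frac12$, so $\gamma\int\psi>0$.

If $\psi(x)<0$, then $x\in B_1$, and the choice of $r$ forces $|x-x_j|\ge r_0r$ for all $j$. Also $|x-x_j|<\ell$ for some $j$. By (16) and the choice of $\ell$,
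$$A\psi(x)\ge-\|A\rho\|_\infty+\frac{|\gamma|}{4n}\sum_j(r+|x-x_j|)^{-d-2s}\ge0.\qquad∎$$

By (3), $A\psi<0$ near infinity. Dilating $\psi$ and multiplying it by a small positive constant, we obtain $\varphi_*\in C_c^\infty(B_1)$ such that $f_*=A\varphi_*$ satisfies
$$|f_*|\le\tfrac12\min\{1,\kappa\},\qquad f_*\ge0\text{ on }\{\varphi_*<0\},\qquad f_*<0\text{ outside }B_1 .$$
Define
$$(\theta,b)=\begin{cases}\Bigl(\dfrac{f_*+\kappa}{1+\kappa},\ \kappa\Bigr)&\text{on }\{\varphi_*>0\},\\[2mm](f_*^+,\ f_*^-)&\text{elsewhere.}\end{cases}$$
Then $f_*=\theta-b(1-\theta)$, and the assumptions of Lemma 7 on $(\theta,b)$ hold. The function $\theta$ vanishes outside $B_1$. It is not identically zero, because $\int f_*=0$ and $f_*\ne0$.

Let $\Omega_n\subset B_1$ be any sequence with $\chi_{\Omega_n}\to\theta$ weakly\*. Put $h_n=f_n-f_*$ and $w_n=k*h_n$. The $h_n$ are uniformly bounded, and $\|w_n\|_\infty\to0$ by Lemma 7 and (F2).

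Fix $x_0$ with $|x_0|=5$. On $B_3(x_0)$ we have, for some $\delta>0$,
$$w_n=\varphi_n,\qquad h_n=b-u_n,\qquad\delta\le b\le\kappa-\delta .$$
In this ball, (7) gives $h_n\le-\delta$ where $w_n>0$, and $h_n\ge\delta$ where $w_n<0$. For large $n$, Lemma 6 therefore applies around every point of $B_2(x_0)$. So $w_n=0$ on $B_2(x_0)$.

Now (4) with $\eta=0$ gives, for large $n$,
$$|b-u_n|=|h_n|\le C\|w_n\|_\infty<\delta\qquad\text{a.e. on }B_1(x_0).$$
Thus $0<u_n<\kappa$ a.e. on $B_1(x_0)$. By (9), (P) has no minimizer for $\Omega_n$.

The weak\* topology is metrizable on bounded subsets of $L^\infty(B_1)$. Hence $\theta$ has a weak\* open neighbourhood such that (P) has no minimizer whenever $\Omega\subset B_1$ and $\chi_\Omega$ belongs to it. These sets form an open class for the metric $|\Omega\triangle\Omega'|$. The class is nonempty, by the cube construction of Section 3 applied to $\theta$ inside $B_1$.

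Finally, smooth open sets are dense for this metric. This completes the proof of Theorem 1. ∎

## 8. Prescribed charge

The threshold $s=\frac12$ also governs the separation of phases in the two-phase fractional obstacle problem of Allen, Lindgren and Petrosyan [1]. We give a direct argument by difference quotients.

**Lemma 9.** Let $s\le\frac12$ and let $O$ be open and connected. Let $\psi\in C^2(O)$, and let $h\in X$ equal $\chi_E$ on $O$. Suppose $w=\psi-k*h$ satisfies $w\ge0$ a.e. on $O\cap E$ and $w\le0$ a.e. on $O\setminus E$. Then $\chi_E$ is a.e. constant on $O$.

*Proof.* Fix $\zeta\in C_c^\infty(O)$ and a bounded open set $O'$ with $\operatorname{supp}\zeta\subset O'\subset O$. Put $v=h\chi_{O'}$. On $O'$ we have $w=\tilde\psi-k*v$ with $\tilde\psi\in C^2(O')$.

For a unit vector $e$, write $\partial_tg=(g(\cdot+te)-g)/t$. The sign assumptions give $\zeta^2\,\partial_tv\,\partial_tw\ge0$ a.e. for small $t$. Hence
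$$\int\zeta^2\,\partial_tv\,(k*\partial_tv)\le\int\zeta^2\,\partial_tv\,\partial_t\tilde\psi=-\int v\,\partial_{-t}(\zeta^2\partial_t\tilde\psi)\le C,$$
with $C$ independent of $t$.

By symmetrization, the left side equals
$$D(\zeta\partial_tv)+\frac12\iint K(x,y)\,\partial_tv(x)\,\partial_tv(y)\,dx\,dy,\qquad K(x,y)=(\zeta(x)-\zeta(y))^2k(x-y).$$
On bounded sets, $|\nabla^lK|\le C|x-y|^{2-l-\alpha}$ for $l\le2$. Since $\alpha<d$, it follows that $K\in W^{2,1}_{\rm loc}(\mathbb R^{2d})$. Moving both difference quotients onto $K$ shows that the double integral is bounded. Thus $D(\zeta\partial_tv)\le C$.

The difference $\partial_t(\zeta v)-\zeta\partial_tv$ is bounded in $X$, so also $D(\partial_t(\zeta v))\le C$. Let $t\to0$, apply Fatou's lemma and sum over the coordinate directions:
$$\int|\xi|^{2-2s}|\widehat{\zeta v}|^2\,d\xi<\infty .$$
So $\chi_E\in H^{1-s}_{\rm loc}(O)\subset H^{1/2}_{\rm loc}(O)$. An integer-valued $H^{1/2}_{\rm loc}$ function on a connected open set is constant [3, Appendix B]. ∎

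Suppose now that $E$ solves $(\mathrm P_\lambda)$ under the assumptions of Theorem 3(2). By Section 3, $u_\lambda=\kappa\chi_E$ satisfies (7). Apply Lemma 9 on each component of $\Omega^c$, with $h=\chi_E-\chi_\Omega/\kappa$ and $\psi=-\mu/\kappa$. Each component has infinite measure, so $|E|=0$. This contradicts $\lambda>0$.

The next lemma completes the proof of Theorem 3.

**Lemma 10.** If $s>\frac12$ and $\Omega=B_1$, then $(\mathrm P_\lambda)$ has a minimizer for all small $\lambda>0$.

*Proof.* Here $V\in C^1$ and $\nabla V(x)=-\int_{\partial B_1}k(x-y)\,y\,dS(y)$. Pairing $y$ with $-y$ shows that $V'(r)<0$ for $r>0$.

By (F1) and (F2), the net potential of $E=B_R\setminus B_1$ converges to $V$, uniformly together with its gradient, as $R\downarrow1$. For $R$ close to $1$, it is therefore decreasing on $[1,2]$, and its values on $[2,\infty)$ are smaller than its value at $R$. So (7) holds, with $\mu$ equal to that value. ∎

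Lemma 9 also applies to attractive–repulsive energies. Frank and Lieb [4] suggested the following statement (see the account in [9, §1]). Luo and Wei [9, Theorem 1.2] proved it for $q=2$.

**Corollary 11.** Let $d\ge2$, $d-1\le\alpha<d$ and $q>0$. No characteristic function minimizes
$$\iint\bigl(|x-y|^q+|x-y|^{-\alpha}\bigr)\rho(x)\rho(y)\,dx\,dy$$
among densities $0\le\rho\le1$ of a given positive mass.

*Proof.* A minimizer $\chi_E$ has finite energy, hence a finite $q$-th moment. Since $|x|^q\in W^{2,1}_{\rm loc}$, we get $|x|^q*\chi_E\in C^2$. Exchanging mass as in (7) gives a constant $\mu$ such that $(|x|^q+|x|^{-\alpha})*\chi_E$ is at most $\mu$ a.e. on $E$ and at least $\mu$ a.e. off $E$. Lemma 9, with $O=\mathbb R^d$ and $\psi=c(\mu-|x|^q*\chi_E)$, contradicts $0<|E|<\infty$. ∎
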